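\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}

\begin{document}
\title[Pseudorandom points with optimal convergence]{Pseudorandom points with optimal convergence. Chaotic orbits as quadrature rules of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct computable orbits of chaotic systems along which time averages converge at the best possible polynomial rate. For a smooth expanding map or a conservative Anosov diffeomorphism of $\T^d$, one orbit integrates all $C^r$ observables with error $O(N^{-\min(m,r/d)+\eps})$, where $m$ is the order of the averaging window. This holds for all $m$ and $r$ at once, and the exponent cannot be improved.

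For an arbitrary Gibbs measure, and in particular for the SRB measure of a dissipative Anosov diffeomorphism, we obtain typical points whose smoothly weighted averages converge faster than any power of $N$ on smooth observables. The points come from the constructive Borel--Cantelli lemma, applied to a measure under which an orbit corrects its own errors. An application gives computable normal numbers whose smoothed Weyl sums decay faster than any power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ergodic theorem describes almost every orbit of a dynamical system, while a computation can only follow an orbit with a computable starting point. Galatolo, Hoyrup and Rojas \cite{GHR} connected the two. Using a constructive Borel--Cantelli lemma, they showed that many chaotic systems have computable points whose time averages converge to the space averages. They called such points \emph{pseudorandom}. Their assumption on the speed of mixing was later removed \cite{GHR2}, with the help of \cite{AGT}.

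These points imitate random ones. For a random point of a hyperbolic system, the central limit theorem makes the error after $N$ steps of order $N^{-1/2}$. But a point that we construct is under no obligation to be that slow.

\begin{problem}
How fast can time averages converge along one orbit of a chaotic system? Can the best speed be reached from a computable initial condition?
\end{problem}

An ordinary average cannot beat $1/N$, which is the weight of its last term. The usual remedy is to taper the sum. A \defin{window} is a function $w:\R\to[0,\infty)$ which vanishes outside $[0,1)$ and has positive integral. It has \defin{order $1$} if it has bounded variation. It has \defin{order $m\geq2$} if it is continuous and its $m$-th distributional derivative is a finite measure. We put
\[
\A^w_Nf(x)=\frac{\sum_{n\geq0} w(n/N)f(T^nx)}{\sum_{n\geq0} w(n/N)} .
\]
The window $w_m(t)=(t(1-t))^{m-1}$ on $[0,1)$ has order $m$, and $w_1$ gives the ordinary Birkhoff average. The window $\exp(-1/(t(1-t)))$ has every order.

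Throughout the paper, $T$ is a $C^\infty$ expanding map or a $C^\infty$ Anosov diffeomorphism of $\T^d$, and $\mu$ is a Gibbs measure, that is, the equilibrium state of a H\"older potential. We call $\mu$ \defin{smooth} if it has a positive $C^\infty$ density. The SRB measure of an expanding map is smooth, and so is the invariant volume of a conservative Anosov diffeomorphism. We write $\|f\|_r$ for the $C^r$ (H\"older) norm and $\mu f$ for $\int f\dd\mu$.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $\mu$ be smooth. There is a dense set of points $x$ with the following property. For every $m\geq1$, every window $w$ of order $m$ and all $r,\eps>0$, there is $C$ such that}
\[
\bigl|\A^w_Nf(x)-\mu f\bigr|\leq C\,N^{-\min(m,\,r/d)+\eps}\,\|f\|_r
\]
\emph{for all $f\in C^r$ and all large $N$. If $T$ and $\mu$ are computable, the computable points with this property are dense.}
\medskip

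The exponent is optimal for every $m$ and $r$ (Proposition \ref{optimal}). In fact no rule with $N$ nodes in $\T^d$ does better than $N^{-r/d}$, even if its nodes and weights are chosen freely. Up to the factor $N^\eps$, nothing is lost by requiring each node to be the image of the previous one under a chaotic map.

The second result allows singular measures. It covers the SRB measure of every $C^\infty$ Anosov diffeomorphism of the torus.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $\mu$ be any Gibbs measure and let $\eps>0$. There are $r_0>0$ and a dense set of points $x$ with the following property. For every $m\geq1$ and every window $w$ of order $m$, there is $C$ such that}
\[
\bigl|\A^w_Nf(x)-\mu f\bigr|\leq C\,N^{-(1-\eps)m}\,\|f\|_{r_0m}
\]
\emph{for all $f\in C^{r_0m}$ and all large $N$. If $T$ and $\mu$ are computable, the computable points with this property are dense.}
\medskip

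Taking $m=1$ (and $\eps<1$) shows that these points are typical in the sense of Birkhoff's theorem. For SRB measures, the computability of $\mu$ follows from that of $T$, by the argument of \cite[Section 5]{GHR}.

\medskip
\noindent\textbf{Super-convergence.} Das and Yorke \cite{DY} proved that along Diophantine quasiperiodic orbits, averages of smooth observables with a smooth window converge faster than any power of $N$. Along chaotic orbits no such acceleration is observed, and this contrast is used as a numerical test for chaos \cite{SM}; see \cite{TL} for further work on weighted averages. Theorems A and B produce super-convergence along orbits which are equidistributed for a mixing measure of positive entropy.

\medskip
\noindent\textbf{Normal numbers.} The closest earlier results that we know concern the maps $x\mapsto qx \bmod 1$. Levin \cite{Lev} constructed normal numbers with discrepancy $O(\log^2N/N)$. For these maps and $m=1$, this is sharper than Theorem A. His construction uses the linear structure of the digits, and a discrepancy bound gives nothing below $1/N$. In Section \ref{normal} we obtain normal numbers whose smoothed Weyl sums are smaller than any power of $N$. For the related problem of driving a Markov chain by a deterministic sequence, see \cite{DRZ}.

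\medskip
\noindent\textbf{The construction.} We choose the itinerary of $x$ at random, with a small bias that depends on the past. The error made at each step is decomposed into spatial frequencies. Each part is cancelled later by the bias, after a delay which grows with the frequency. The correction is spread over time so that it cancels the error exactly against polynomial weights. This feedback is the idea behind high order sigma-delta quantization \cite{DD,Gun}.

Two things have to be proved. The first is that the required bias remains small. This gives a constructive Borel--Cantelli set, and hence computable points (Section \ref{BC}). The second is that every error can be corrected. A bias has no effect on the long sums of a coboundary, so we must separate the coboundary part of an observable with almost no loss of smoothness. For expanding maps we use Gordin's decomposition \cite{Gor}. For Anosov maps we adapt the Fourier argument of de la Llave, Marco and Moriy\'on \cite{LMM} (Section \ref{examples}).

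We do not treat attractors smaller than the whole torus or non-uniformly hyperbolic maps, and we make no claim about running times.

\section{Hyperbolicity and computability}

\subsection{Symbolic coding}\label{coding}

We fix a \defin{reference measure} $\nu=\rho\dd y$, with $\rho$ smooth and positive. If $T$ is expanding, $\nu$ is its smooth invariant measure. If $T$ is Anosov, we take $\nu=\mu$ when $\mu$ is smooth, and Lebesgue measure otherwise. In all cases, $\nu=\mu$ when $\mu$ is smooth.

The map $T$ is topologically mixing (see \cite{Man} for the Anosov case). A fine Markov partition gives a mixing two-sided subshift of finite type $(\Sigma,\sigma)$ and a surjection $\pi:\Sigma\to\T^d$ with $\pi\sigma=T\pi$. For expanding maps, $\pi(a)$ depends only on $(a_n)_{n\geq0}$.

The boundaries of the partition are null for $\mu$ and $\nu$. We write $\mu$ also for its invariant lift to $\Sigma$, and $\lambda$ for the lift of $\nu$ (the invariant lift, if $T$ is expanding). A function $f$ on $\T^d$ is identified with $f\circ\pi$.

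We use the following classical facts \cite{Bow,Rue,Sin}, valid for some $\theta<1$.

\begin{enumerate}
\item[(G1)] If $a,a'$ agree on $[-p,p]$, then $\operatorname{dist}(\pi a,\pi a')\leq C\theta^p$.
\item[(G2)] If $F,G\geq0$ depend on the coordinates $\leq i$ and $\geq i+n$ respectively, then $\mu(FG)=(1+O(\theta^n))\,\mu F\,\mu G$.
\item[(G3)] An admissible word $v$ has measure $\mu[v]\geq 2^{-C|v|}$. If $uv$ and $vv'$ are admissible, then $\mu[uvv']\,\mu[v]=(1+O(\theta^{|v|}))\,\mu[uv]\,\mu[vv']$.
\item[(G4)] Let $\phi\in C^1$ with $\nu\phi=0$. If $G$ depends only on the coordinates $\geq n$, or only on those $\leq-n$, then $|\int\phi G\dd\lambda|\leq C\theta^n\|\phi\|_1\|G\|_\infty$.
\end{enumerate}

When $\nu$ is invariant, $\lambda$ is a Gibbs measure and (G4) follows from (G1) and (G2). Otherwise, (G4) is the loss of memory of Lebesgue measure. Indeed, stable holonomies have H\"older Jacobians. Hence the marginal of $\phi\lambda$ on the coordinates $\geq0$ has a H\"older density, of norm $O(\|\phi\|_1)$ and mean zero, with respect to the one-sided SRB measure. The Ruelle--Perron--Frobenius theorem then applies. For negative coordinates, replace $T$ by $T^{-1}$.

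By (G1) and (G4), for $\phi$ as above and $0<\alpha\leq1$,
\begin{equation}\label{decay}
\Bigl|\int\phi\cdot f\circ\sigma^n\dd\lambda\Bigr|\leq C\theta^{\alpha|n|/2}\|\phi\|_1\|f\|_\alpha\qquad(n\in\Z).
\end{equation}
We can therefore define the \defin{drift}
\[
\D(\phi,f)=\sum_{n\in\Z}\int\phi\cdot f\circ\sigma^n\dd\lambda .
\]
It vanishes if $f$ is constant, or if $f=g\circ T-g$ with $g$ H\"older.

\subsection{Splittings}

The next definition says that, modulo coboundaries, the frequency components of an observable can be read from its drifts.

\begin{definition}\label{defsplit}
A \defin{splitting} is a sequence of $C^\infty$ functions $\chi_j(z,y)$ on $\T^d\times\T^d$, $j\geq0$, with $\int\chi_j(z,y)\dd\nu(y)=0$, which has the following two properties.
\begin{enumerate}
\item[(S1)] There are $C$ and an integer $K$ such that
\[
\|\chi_j\|_\infty\leq C(j+1)2^{jd},\quad \sup_y\int|\chi_j(z,y)|\dd z\leq C(j+1),\quad \|\chi_j\|_3\leq C2^{Kj}.
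\]
\item[(S2)] Let $0<r'<r$ and $f\in C^r$, and put $h_j(z)=\D(\chi_j(z,\cdot),f)$. Then $h=\sum_jh_j$ satisfies
\[
f=\mathrm{const}+h+g\circ T-g,
\]
where $\|g\|_{r'}\leq C_{r,r'}\|f\|_r$ and $\|h_j\|_\infty\leq C_{r,r'}2^{-jr'}\|f\|_r$.
\end{enumerate}
The splitting is \defin{computable} if the $\chi_j$ are computable uniformly in $j$.
\end{definition}

\begin{theorem}\label{splitthm}
The map $T$ has a splitting. If $T$ and $\mu$ are computable, it has a computable one.
\end{theorem}

This is proved in Section \ref{examples}. Until then we fix a splitting.

\subsection{Computability}

We use the notions of computable point, function and measure, and of constructive open set, from \cite{GHR}. We need one result of that paper.

\begin{theorem}[{\cite[Theorem 1]{GHR}}]\label{cbc}
Let $\PP$ be a computable probability measure on a complete computable metric space. Let $(G_c)$ be uniformly constructive open sets whose complements have effectively summable measures. Then the computable points lying in all but finitely many $G_c$ are dense in the support of $\PP$.
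\end{theorem}

Our algorithms may depend on finitely many constants attached to the system, such as the transition matrix of $\Sigma$ and the constants in the estimates above.

\begin{lemma}\label{compdata}
If $T$ and $\mu$ are computable, then so are $\rho$, $\pi$, and the measures $\mu$ and $\lambda$ on $\Sigma$.
\end{lemma}

\begin{proof}
The measure $\nu$ is Lebesgue measure, or $\mu$, or the SRB measure of an expanding map. In the last case $\int f\circ T^n\dd y$ converges exponentially fast to $\nu f$ for Lipschitz $f$. So $\nu$ is computable, and its Lipschitz density is computed by mollification.

There is $\eps_0>0$ such that two points whose orbits stay $\eps_0$-close for $|n|\leq p$ are $C\theta^p$-close. (For expanding maps, read $0\leq n\leq p$.) Take a partition of diameter less than $\eps_0/10$, and a rational point $z_i$ within $\eps_0/10$ of each of its elements. To approximate $\pi(a)$, search for a rational $y$ with $\operatorname{dist}(T^ny,z_{a_n})<\eps_0/3$ for all these $n$.

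The image of a cylinder under $\pi$ is effectively compact. Its complement is thus constructively open, and its measure is upper semi-computable. The measures of the cylinders of a given depth add up to $1$, so each of them is computable. For expanding maps, apply this to cylinders in non-negative coordinates and use invariance.
\end{proof}

\section{A Borel--Cantelli set of self-correcting sequences}\label{BC}

\subsection{Producing a drift}

Let $\phi\in C^1$ with $\nu\phi=0$, and let $p\geq1$. The \defin{tilt} of depth $p$ associated with $\phi$ is the function
\[
\Phi=\sum_v\frac{1_{[v]}}{\mu[v]}\int_{[v]}\phi\dd\lambda ,
\]
where $[v]$ ranges over the cylinders on $[-p,p]$. It has $\mu\Phi=0$. If $\mu$ is smooth, then $\|\Phi\|_\infty\leq\|\phi\|_\infty$. In general $\|\Phi\|_\infty\leq2^{Cp}\|\phi\|_\infty$, by (G3).

Replacing $\mu$ by $(1+\Phi)\mu$ changes expected Birkhoff sums by nearly $\D(\phi,\cdot)$.

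\begin{lemma}\label{plant}
For $\psi\in C^1$ and $n_1\geq4p$,
\[
\Bigl|\sum_{|n|\leq n_1}\int\Phi\cdot\psi\circ\sigma^n\dd\mu-\D(\phi,\psi)\Bigr|\leq C\theta^{p/5}\|\phi\|_1\|\psi\|_1 .
\]
\end{lemma}

\begin{proof}
Assume that both norms are $1$. Let $\E_p$ be the conditional expectation for $\mu$ given the coordinates in $[-p,p]$. Then $\int\Phi G\dd\mu=\int\phi\,\E_pG\dd\lambda$ for every bounded $G$.

If $|n|\leq p/2$, then $\E_p(\psi\circ\sigma^n)=\psi\circ\sigma^n+O(\theta^{p/2})$ by (G1). So these terms match those of $\D(\phi,\psi)$ up to $O(\theta^{p/2})$ each. The remaining terms of $\D(\phi,\psi)$ add up to $O(\theta^{p/4})$, by \eqref{decay}.

If $p/2<n\leq4p$, then $\psi\circ\sigma^n$ is within $O(\theta^{p/4})$ of a bounded function $G$ of the coordinates $\geq p/4$. By (G3), $\E_pG$ is within $O(\theta^{p/2})$ of a bounded function of the coordinates in $[p/4,p]$. By (G4), the $n$-th term of our sum is $O(\theta^{p/4})$.

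If $n>4p$, then (G1) and (G2) give $\E_p(\psi\circ\sigma^n)=\mu\psi+O(\theta^{n/4})$, so the term is $O(\theta^{n/4})$. Negative $n$ are treated in the same way. The total error is $O(p\theta^{p/4})$.
\end{proof}

\subsection{Blocks and parameters}

Time will be divided into blocks indexed by the integers $b\geq b_0$, where $b_0$ is large. With $s=\lfloor\log_2b\rfloor$, put
\[
\ell_b=s^2,\qquad k_b=\lceil\log_2s\rceil,\qquad \Omega_b=2^{\lceil\sqrt s\rceil}.
\]
The blocks $B_b$ are consecutive intervals of integers. The block $B_b$ has length $8\ell_b+1$ and centre $t_b$, and the first block starts at $b_0$.

We write $X\lesssim Y$ for $X\leq\exp(C(\log\log b)^2)\,Y$, where $b$ is the largest block index under consideration. Thus $\ell_b\lesssim1$, $(2k_b+2)^{k_b}\lesssim1$ and $b\leq t_b\lesssim b$. Every positive power of $\Omega_b$ eventually exceeds the factor hidden in $\lesssim$, and yet $\Omega_b=b^{o(1)}$. Note also that $\theta^{\ell_b}$ decays faster than any power of $b$.

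We need five more parameters: a highest frequency index $J_b$, a depth $p_b$, a threshold $\eta_b$, delays $\tau_{b,j}$ for $0\leq j\leq J_b$, and variance bounds $V_j$. The \emph{smooth choice} is used for Theorem A and the \emph{general choice} for Theorem B:
\[
\begin{array}{c|c|c}
 &\text{smooth choice}&\text{general choice}\\ \hline
J_b&\lfloor(s-2\sqrt s)/d\rfloor&\lfloor\delta s\rfloor\\
p_b&\ell_b&K_1J_b\\
\eta_b&1/2&2^{-K_2J_b-1}\\
\tau_{b,j}&2^{jd}\,\Omega_b&2^{K_3J_b}\,\Omega_b\\
V_j&2^{jd}&2^{2jd}
\end{array}
\]
Here $K_1$ is an integer with $\theta^{K_1/5}\leq2^{-2K-1}$. The integer $K_2$ is such that every cylinder on $[-K_1J,K_1J]$, $J\geq1$, has measure at least $2^{-K_2J}$. We set $K_3=2d+2K_2$, and $\delta$ is a rational number with $0<\delta<1/(2K_3)$. Finally, put $R_b=2^{KJ_b}$.

With either choice, and for $b_0$ large, we have $p_b\leq\ell_b$, $\tau_{b,j}\geq4$, $(k_b+1)\tau_{b,j}\leq b$, and
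\begin{equation}\label{param}
\frac{V_j}{\tau_{b,j}}\leq\frac{4\eta_b^2}{\Omega_b},\qquad \theta^{p_b/5}R_b^2\leq\frac1{\Omega_b}.
\end{equation}
Moreover, if $\|\phi\|_\infty\leq\eta_b$, then the tilt of depth $p_b$ satisfies $\|\Phi\|_\infty\leq1/2$. The parameters $\ell,\Omega,R,\eta,\tau$ change by bounded factors when $b$ is at most doubled.

\subsection{Extrapolation in time}

Fix $b$ and $j\leq J_b$, and write $\tau=\tau_{b,j}$ and $k=k_b$. For each $0\leq u<\tau$, consider the $k$ nodes
\[
t_c,\qquad c=b+i\tau+u,\quad 1\leq i\leq k .
\]
Let $P_{b,c,j}$ be $1/\tau$ times the Lagrange polynomial of degree $k-1$ which equals $1$ at $t_c$ and $0$ at the other nodes with the same $u$. This defines $P_{b,c,j}$ for $\tau\leq c-b<(k+1)\tau$. In all other cases we put $P_{b,c,j}=0$. By construction,
\begin{equation}\label{reprod}
\sum_c q(t_c)P_{b,c,j}=q\qquad\text{for every polynomial $q$ of degree less than $k_b$.}
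\end{equation}

Nodes with the same $u$ are at least $8\ell_b\tau$ apart. They all lie within $16(k+1)\ell_b\tau$ of every point of $B_b$. So each factor of a Lagrange polynomial is at most $2k+2$ on $B_b$, and has slope at most $1/(8\ell_b\tau)$. Hence
\begin{equation}\label{Pbound}
|P_{b,c,j}(n)|\lesssim\tau^{-1},\qquad |P_{b,c,j}(n)-P_{b,c,j}(t_b)|\lesssim\tau^{-2}\qquad(n\in B_b).
\end{equation}

\subsection{The measure}

We define a random admissible sequence $(a_n)_{n\geq0}$, together with \defin{controls} $\phi_b\in C^\infty(\T^d)$ such that
\begin{equation}\label{small}
\nu\phi_b=0,\qquad |\phi_b|_b:=\max\Bigl(\|\phi_b\|_\infty,\ R_b^{-1}\max_i\|\partial_i\phi_b\|_\infty\Bigr)\leq\eta_b .
\end{equation}

The coordinates before the first block are drawn from $\mu$. Suppose that the coordinates before $B_b$ are known, and that they determine $\phi_b$. Let $\Phi_b$ be its tilt of depth $p_b$. We draw the coordinates in $B_b$ from their conditional law under $\mu$, multiplied by
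\[
(1+\Phi_b\circ\sigma^{t_b})/Z_b .
\]
By (G2), the normalizing factor is $Z_b=1+O(\theta^{\ell_b})$.

It remains to define the controls. For $n\in B_b$, extend the word $a_{n-\ell_b}\dots a_{n+\ell_b}$, centred at $0$, to a sequence in $\Sigma$ by a fixed computable rule. Let $x_n$ be the image of this sequence under $\pi$. For a function $P$ of time and a H\"older function $\psi$ on $\T^d$, the \defin{error} of the block $B_b$ is
\begin{equation}\label{error}
e_b(P,\psi)=\sum_{n\in B_b}P(n)\bigl(\psi(x_n)-\mu\psi\bigr)-P(t_b)\,\D(\phi_b,\psi).
\end{equation}
The last term removes the drift that was produced on purpose. We set
\begin{equation}\label{control}
\tilde\phi_c(y)=-\sum_b\sum_{j\leq J_b}e_b\bigl(P_{b,c,j},\chi_j(\cdot,y)\bigr),\qquad
\phi_c=\frac{\tilde\phi_c}{\max\bigl(1,|\tilde\phi_c|_c/\eta_c\bigr)} .
\end{equation}
Then \eqref{small} always holds.

Let $\F_b$ be the $\sigma$-field generated by the coordinates up to the end of $B_b$. The error $e_b$ is $\F_{b+1}$-measurable, and only blocks $b\leq c-4$ occur in \eqref{control}. Hence $\phi_c$ is $\F_{c-3}$-measurable and the recursion is well defined. We call $\PP$ the law of the resulting sequence. It has full support in the one-sided subshift.

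\begin{lemma}\label{condlaw}
Let $b\geq b_0+2$, and let $G\geq0$ depend on the coordinates within $5\ell_b$ of $t_b$. Then
\[
\E[G\mid\F_{b-2}]=(1+O(\theta^{\ell_b}))\int G\cdot(1+\Phi_b\circ\sigma^{t_b})\dd\mu .
\]
\end{lemma}

\begin{proof}
The controls $\phi_{b-1},\phi_b,\phi_{b+1}$ are $\F_{b-2}$-measurable. Given $\F_{b-2}$, the law of the next three blocks is their conditional law under $\mu$, multiplied by
\[
(1+O(\theta^{\ell_b}))\prod_{i=b-1}^{b+1}(1+\Phi_i\circ\sigma^{t_i}).
\]
Consider four functions: the indicator of the given past, the factor with $i=b-1$, the product $G\cdot(1+\Phi_b\circ\sigma^{t_b})$, and the factor with $i=b+1$. They are non-negative and depend on intervals of coordinates at least $\ell_b$ apart. Apply (G2) three times and use $\mu\Phi_{b\pm1}=0$.
\end{proof}

\subsection{The controls remain small}

Let $G_c$ be the event $|\tilde\phi_c|_c<\eta_c$. On this event $\phi_c=\tilde\phi_c$. We call a sequence \defin{self-correcting} if it lies in all but finitely many $G_c$.

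\begin{theorem}\label{stable}
We have $\PP(G_c)\geq1-c^{-2}$ for all large $c$. Hence $\PP$-almost every sequence is self-correcting. If $T$, $\mu$ and the splitting are computable, the computable self-correcting sequences are dense.
\end{theorem}

\begin{proof}
Fix a large $c$, an index $j\leq J_c$ and a point $y$. Let $\psi$ be one of the functions $\chi_j(\cdot,y)$ and $R_c^{-1}\partial_{y_i}\chi_j(\cdot,y)$. We estimate
\[
Y=\sum_be_b(P_{b,c,j},\psi).
\]
Only blocks with $c/2\leq b<c$ contribute. Their parameters are comparable to those of $c$, which we write without indices, and there are $\lesssim\tau$ of them. By (S1), with either choice of parameters,
\begin{equation}\label{psibound}
\|\psi\|_1\leq CR,\qquad \|\psi\|_\infty+\mu|\psi|+\mu(\psi^2)\lesssim V_j .
\end{equation}

\emph{Conditional means.} Write $P=P_{b,c,j}$. By Lemma \ref{condlaw} and (G1),
\begin{align*}
\E[e_b(P,\psi)\mid\F_{b-2}]={}&\sum_{n\in B_b}(P(n)-P(t_b))\int\Phi_b\cdot\psi\circ\sigma^{n-t_b}\dd\mu\\
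&+P(t_b)\Bigl(\sum_{|n|\leq4\ell_b}\int\Phi_b\cdot\psi\circ\sigma^n\dd\mu-\D(\phi_b,\psi)\Bigr),
\end{align*}
up to an error smaller than any power of $1/c$. The first line is $\lesssim V_j\tau^{-2}$, by \eqref{Pbound}, \eqref{psibound} and $\|\Phi_b\|_\infty\leq1/2$. Since $\|\phi_b\|_1\leq CR\eta$, Lemma \ref{plant} shows that the second line is $\lesssim\tau^{-1}\theta^{p_b/5}R^2\eta$. Summing over $b$ and using \eqref{param}, we obtain
\[
\sum_b\bigl|\E[e_b(P_{b,c,j},\psi)\mid\F_{b-2}]\bigr|\lesssim\eta/\Omega .
\]

\emph{Fluctuations.} Put $X_b=e_b(P,\psi)-\E[e_b(P,\psi)\mid\F_{b-2}]$. The drift term in \eqref{error} is $\F_{b-2}$-measurable, so it cancels in $X_b$. By \eqref{Pbound}, \eqref{psibound} and Lemma \ref{condlaw},
\[
|X_b|\lesssim V_j/\tau,\qquad \E[X_b^2\mid\F_{b-2}]\lesssim V_j/\tau^2 .
\]
In each residue class of $b$ modulo $3$, the $X_b$ are martingale differences.

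Freedman's inequality \cite{Fre} states that martingale differences bounded by $M$, with total conditional variance at most $v$, satisfy
\[
\PP\Bigl(\Bigl|\sum X_b\Bigr|\geq t\Bigr)\leq2\exp\Bigl(-\frac{t^2}{2v+2Mt/3}\Bigr).
\]
Here $M,v\lesssim V_j/\tau\lesssim\eta^2/\Omega$. We take $t=\eta\Omega^{-1/4}$ and conclude that $|Y|\leq4\eta\Omega^{-1/4}$, outside an event of probability at most $6\exp(-\Omega^{1/4})$. This probability is smaller than any power of $1/c$.

\emph{All points $y$.} By (S1) and \eqref{small}, we always have $\|\tilde\phi_c\|_2\leq c^{C}$. Also $\eta_c\geq c^{-C}$. So $|\tilde\phi_c|_c$ is determined, up to an error $\eta_c/2$, by the values of $\tilde\phi_c$ and of its gradient on a fixed grid with $c^{O(1)}$ points. Take a union bound over this grid, over $j$, and over the $d+1$ choices of $\psi$. Since $4(J_c+1)\Omega^{-1/4}<1/2$ for large $c$, the first assertion follows.

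\emph{Computability.} By Lemma \ref{compdata} and \eqref{decay}, the errors \eqref{error} are computable from the symbols and the earlier controls. The first derivatives of $\chi_j$ are computable by finite differences, using (S1). The truncation in \eqref{control} is continuous. By induction, $\phi_c$ and $|\tilde\phi_c|_c$ are computable from the preceding symbols. Thus $\PP$ is computable and the $G_c$ are uniformly constructive open sets. Theorem \ref{cbc} applies.
\end{proof}

\section{Pseudorandom points and their speed of convergence}

\subsection{Weighted sums along self-correcting orbits}

Extend a self-correcting sequence to negative indices in any admissible way, and let $x\in\T^d$ be its image under $\pi$. For a sequence $W$ on $\Z$, put $\nabla W(n)=W(n)-W(n-1)$.

\begin{proposition}\label{main}
Let $m\geq1$ and $\eps>0$. For every $N\geq1$, every sequence $W$ supported in $[0,N]$, and every $f\in C^r$,
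\[
\Bigl|\sum_nW(n)\bigl(f(T^nx)-\mu f\bigr)\Bigr|\leq C\,N^{\eps}\,\Gamma_N\,\|f\|_r\sum_n|\nabla^mW(n)| ,
\]
where $C$ does not depend on $N$, $W$ or $f$, and:
\begin{enumerate}
\item with the smooth choice, $r>0$ is arbitrary and $\Gamma_N=\max(1,N^{m-r/d})$;
\item with the general choice, $r=(1+2/\delta)m$ and $\Gamma_N=N^{K_3\delta m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $m$. For $m=0$, the estimate holds trivially with $\|f\|_\infty$ in place of $\|f\|_r$. Normalize so that $\|f\|_r=1$ and $\sum|\nabla^mW|=1$. Then
\begin{equation}\label{peano}
W=\sum_{i=0}^{N+m}\nabla^mW(i)\,\Theta_i,\qquad \Theta_i(n)=\binom{n-i+m-1}{m-1}1_{\{n\geq i\}} .
\end{equation}
In particular $|W(n)|\leq C(n+1)^{m-1}$, uniformly in $N$. Any fixed finite set of times or blocks therefore contributes $O(1)$ in what follows.

\emph{Step 1: the coboundary.} Write $f=\mathrm{const}+h+g\circ T-g$ as in (S2). Take $r'$ close to $r$ in case (1), and $r'=r-1$ in case (2). Summation by parts gives
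\[
\sum_nW(n)\bigl(g(T^{n+1}x)-g(T^nx)\bigr)=-\sum_n\nabla W(n)\bigl(g(T^nx)-\mu g\bigr).
\]
The induction hypothesis, applied to $\nabla W$ and $g$, bounds this as required. It remains to treat $h$.

Put $\alpha=\min(1,r')$. Then $\|h\|_\alpha\leq C$. By (G1), replacing $T^nx$ by $x_n$ changes the sum by at most $C\sum_bb^{C}\theta^{\alpha\ell_b}=O(1)$.

\emph{Step 2: the cancellation.} By the definition of the errors,
\[
\sum_b\sum_{n\in B_b}W(n)\bigl(h(x_n)-\mu h\bigr)=\sum_be_b(W,h)+\sum_cW(t_c)\,\D(\phi_c,h).
\]
Since the sequence is self-correcting, we may replace $\phi_c$ by $\tilde\phi_c$ at a cost $O(1)$.

The drift vanishes on constants and coboundaries, so $\D(\chi_j(z,\cdot),h)=h_j(z)$. The functionals $e_b(P,\cdot)$ and $\D(\cdot,h)$ are distributions, acting on the two variables of the smooth function $\chi_j$, and so they commute. Thus \eqref{control} gives
\[
\D(\tilde\phi_c,h)=-\sum_b\sum_{j\leq J_b}e_b(P_{b,c,j},h_j).
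\]
Put $W_{b,j}=\sum_cW(t_c)P_{b,c,j}$. Up to $O(1)$, the sum to be estimated equals
\begin{equation}\label{identity}
\sum_{b\leq N}\sum_{j\leq J_b}e_b(W-W_{b,j},h_j)+\sum_{b\leq N}e_b\Bigl(W,\sum_{j>J_b}h_j\Bigr).
\end{equation}

\emph{Step 3: the remainders.} Use \eqref{small} for the terms of the drift with $|n|\leq\ell_b$, and \eqref{decay} for the others. This gives
\[
|e_b(P,\psi)|\lesssim\max_{B_b}|P|\cdot\bigl(\|\psi\|_\infty+b^{C}\theta^{\alpha\ell_b/2}\|\psi\|_\alpha\bigr).
\]
By (S1) and \eqref{decay}, $\|h_j\|_1\leq C2^{Kj}$. So every function $\psi$ occurring in \eqref{identity} has $\|\psi\|_\alpha\leq b^{C}$, and the terms containing $\theta^{\alpha\ell_b/2}$ add up to $O(1)$.

We claim that
\begin{equation}\label{interp}
\sum_{b\leq N:\ J_b\geq j}\ \max_{B_b}|W-W_{b,j}|\lesssim\tau_{N,j}^{\,m}.
\end{equation}
We may discard the finitely many blocks with $k_b<m$. By \eqref{peano}, it is enough to prove the claim for $W=\Theta_i$.

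Let $I_b$ be the smallest interval containing $B_b$ and all its nodes for the index $j$. Its length is $\lesssim\tau_{N,j}$. If $i\notin I_b$, then on $I_b$ the function $\Theta_i$ is zero or a polynomial of degree $m-1$. In this case $W=W_{b,j}$ on $B_b$, by \eqref{reprod}. If $i\in I_b$, then $|\Theta_i|\lesssim\tau_{N,j}^{m-1}$ on $I_b$, and \eqref{Pbound} gives the same bound for $W_{b,j}$ on $B_b$. The second case occurs for $\lesssim\tau_{N,j}$ blocks. This proves \eqref{interp}.

By (S2), the absolute value of \eqref{identity} is therefore
\[
\lesssim1+\sum_{j\leq J_N}\tau_{N,j}^{\,m}\,2^{-jr'}+\sum_{b\leq N}b^{m-1}2^{-J_br'} .
\]
With the smooth choice, $\tau_{N,j}=2^{jd}N^{o(1)}$ and $2^{J_b}=b^{1/d+o(1)}$. Both sums are then at most $N^{o(1)}\max(1,N^{m-r'/d})$. With the general choice, the first sum is at most $N^{K_3\delta m+o(1)}$. The second is bounded, because $\delta r'\geq m+1$.
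\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $w$ be a window of order $m$ and put $W(n)=w(n/N)$. Then $\sum W(n)\geq c_wN$ for large $N$, with $c_w>0$, and
\[
\sum_n|\nabla^mW(n)|\leq CN^{1-m}.
\]
Indeed, $|\nabla^mW(n)|$ is at most $CN^{1-m}$ times the total variation of the measure $w^{(m)}$ on $[(n-m)/N,n/N]$. (For $m=1$, use the variation of $w$.)

Proposition \ref{main} now gives Theorem A. It gives Theorem B if we take $\delta$ with $K_3\delta<\eps$ and put $r_0=1+2/\delta$.

By Theorem \ref{stable}, the self-correcting sequences are dense. Their extension to negative indices is arbitrary, so the points $x$ are dense in $\T^d$. In the computable case, take computable self-correcting sequences with eventually periodic extensions, and use the computability of $\pi$.
\end{proof}

\subsection{Optimality}

The first bound below is classical \cite{Bak}.

\begin{proposition}\label{optimal}
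Let $r>0$ and $m\geq1$. There is $\kappa>0$ such that every $x\in\T^d$ satisfies the following.
\begin{enumerate}
\item If $\mu$ is smooth, then $\sup_{\|f\|_r\leq1}|\A^w_Nf(x)-\mu f|\geq\kappa N^{-r/d}$ for every window $w$ and every $N$ for which the average is defined.
\item For any Gibbs measure $\mu$, $\sup_{\|f\|_r\leq1}|\A^{w_m}_Nf(x)-\mu f|\geq\kappa N^{-m}$ for infinitely many $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Divide $\T^d$ into at least $2N$ equal cubes, of side comparable to $N^{-1/d}$. At least half of them have no point of $\{x,\dots,T^{N-1}x\}$ in their interior. Put in each of these a bump of height comparable to $N^{-r/d}$. The sum has bounded $C^r$ norm, vanishes at the nodes, and has integral comparable to $N^{-r/d}$.

(2) Consider the signed measures
\[
E_N=\sum_{0\leq n<N}n^{m-1}(N-n)^{m-1}(\delta_{T^nx}-\mu).
\]
The $m$-th difference of $i\mapsto i^{m-1}1_{\{i\geq1\}}$ is supported in $[1,m]$. Its values $c_i$ are Eulerian numbers, which are non-negative and add up to $(m-1)!$. Taking differences in $N$, we get
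\[
\nabla^mE_N=\sum_{i=1}^mc_i(N-i)^{m-1}(\delta_{T^{N-i}x}-\mu).
\]
Among $m+1$ fixed non-zero bumps $f\geq0$ with disjoint supports, one vanishes at these $m$ points. It has $\mu f>0$, because $\mu$ has full support. So one of $E_{N-m},\dots,E_N$ has norm at least a constant times $N^{m-1}$ in the dual of $C^r$. Divide by the total weight, which is comparable to $N^{2m-1}$.
\end{proof}

\subsection{Application: computable normal numbers}\label{normal}

\begin{corollary}
Let $q\geq2$ be an integer. There is a dense set of computable numbers $x\in[0,1]$, normal in base $q$, with the following property. For every $C^\infty$ window $w$ and all $A,\eps>0$,
\[
\max_{1\leq|h|\leq N^{1-\eps}}\Bigl|\sum_nw(n/N)\,e^{2\pi ihq^nx}\Bigr|=O(N^{-A}).
\]
\end{corollary}

\begin{proof}
Apply Theorem A to $T(x)=qx \bmod 1$ and Lebesgue measure. The case $m=1$ gives normality. For an integer $r$, take $m=r$ and $f(y)=e^{2\pi ihy}$, whose $C^r$ norm is $O(|h|^r)$. The sum is then $O(N^{2-r}|h|^r)=O(N^{2-\eps r})$, and $r$ is arbitrary.
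\end{proof}

For comparison, each of these sums has mean square of order $N$ when $x$ is chosen at random.

\section{Dynamical systems having a splitting}\label{examples}

We now prove Theorem \ref{splitthm}. Fix a Littlewood--Paley decomposition, with computable, smooth, even symbols $\zeta_j$ adding up to $1$. The symbol $\zeta_0$ is supported in $|\xi|\leq2$. For $j\geq1$ we have $\zeta_j(\xi)=\zeta(2^{-j}\xi)$, where $\zeta$ is supported in $1/2\leq|\xi|\leq2$.

Let $\Delta_j=\zeta_j(D)$ be the corresponding Fourier multipliers on $\T^d$. We use the same letter for an operator and for its kernel with respect to Lebesgue measure. We have
\begin{equation}\label{LP}
\sup_y\int|\Delta_j(z,y)|\dd z\leq C,\qquad \|\Delta_j(\cdot,\cdot)\|_{l}\leq C_l2^{j(d+l)}\quad(l=0,1,\dots),
\end{equation}
and $\|\Delta_jf\|_\infty\leq C2^{-jr}\|f\|_r$. Conversely, suppose that $F_j$ has frequencies in $|\xi|\leq2^{j+1}$ and that $\|F_j\|_\infty\leq(j+1)2^{-jr}$. Then $\sum F_j$ has bounded $C^{r'}$ norm for each $r'<r$.

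\subsection{Expanding maps}

Let $L$ be the adjoint of $f\mapsto f\circ T$ in $L^2(\nu)$. It is an average over the preimages of a point, with smooth positive weights. For each $r>0$ it has a spectral gap on $C^r$ \cite{Rue2}: the norm $\|L^n(f-\nu f)\|_r$ is at most $C\|f\|_r$ times an exponentially small factor. The operator
\[
Qf=f-(Lf)\circ T
\]
is the orthogonal projection of $L^2(\nu)$ onto the kernel of $L$. Define
\[
\chi_j(z,\cdot)=Q\bigl(\Delta_j(z,\cdot)/\rho\bigr).
\]
This function has $\nu$-mean zero. Locally, $Q$ is a finite sum of compositions with smooth maps, multiplied by smooth weights. So (S1) follows from \eqref{LP}.

Given $f\in C^r$, put $v=\sum_{n\geq0}L^n(f-\nu f)$, $h=Qv$ and $g=Lv$. These functions have $C^r$ norm at most $C\|f\|_r$, and
\[
f-\nu f=v-Lv=h+g\circ T-g .
\]
If $L\phi=0$, the terms of $\D(\phi,f)$ with $n\geq1$ vanish. The other terms add up to $\int\phi v\dd\nu$. Since $Q$ is self-adjoint,
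\[
\D(\chi_j(z,\cdot),f)=\int\Delta_j(z,y)\,Qv(y)\dd y=\Delta_jh(z).
\]
This proves (S2).

If $T$ is computable, then so are its derivative, its local inverses and $\rho$. The splitting is then computable.

\subsection{Anosov diffeomorphisms}

Write $Uf=f\circ T$ and $[f]=f-\int f\dd y$. Adjoints are now taken with respect to Lebesgue measure.

We use the following regularity properties of the stable foliation \cite[Section 2]{LMM}. Every point has a neighbourhood parametrized by a homeomorphism $\Lambda(u,v)$, such that:
\begin{itemize}
\item $u\mapsto\Lambda(u,v)$ is a smooth immersion onto a local stable leaf;
\item $\dd y=\mathcal J(u,v)\dd u\dd v$ with $\mathcal J>0$, and all $u$-derivatives of $\Lambda$ and $\mathcal J$ are continuous;
\item each $u$-derivative of $T^n\circ\Lambda$ is bounded uniformly in $n\geq0$.
\end{itemize}
The same holds for the unstable foliation and $T^{-1}$.

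\subsubsection{Separating the stable and unstable frequencies}

No non-zero covector annihilates both $E^s_y$ and $E^u_y$, and these spaces depend continuously on $y$. We can therefore choose a finite smooth partition of unity $(\beta_\iota)$ with small supports, and smooth even functions $\gamma_\iota(\xi)$, homogeneous of degree $0$, such that for $y\in\operatorname{supp}\beta_\iota$:
\begin{itemize}
\item no $\xi\neq0$ in the support of $\gamma_\iota$ annihilates $E^s_y$;
\item no $\xi\neq0$ in the support of $1-\gamma_\iota$ annihilates $E^u_y$.
\end{itemize}
These conditions persist under small changes of the supports, so the functions can be chosen computable. Put
\[
A_0=\Delta_0,\qquad A_jF=\sum_\iota(\gamma_\iota\zeta_j)(D)(\beta_\iota F)\quad(j\geq1),\qquad A_j'=\Delta_j-A_j .
\]

\begin{lemma}\label{cone}
For $r>0$, $f\in C^r$ and $j\geq0$,
\[
\sum_{n\geq0}\|A_j[U^nf]\|_\infty+\sum_{n\geq1}\|A_j'[U^{-n}f]\|_\infty\leq C(j+1)2^{-jr}\|f\|_r .
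\]
\end{lemma}

\begin{proof}
We treat the first sum; the second is symmetric. We begin by showing that
\begin{equation}\label{onestep}
\|A_jU^nf\|_\infty\leq C2^{-jr}\|f\|_r\qquad\text{uniformly in } n\geq0 .
\end{equation}
This is trivial for $j=0$. Let $j\geq1$, and suppose first that $r\geq0$ is an integer. With $F=\beta_\iota U^nf$, the term of index $\iota$ in $A_jU^nf(z)$ is
\[
\sum_{z'\in z+\Z^d}2^{jd}\iiint e^{2\pi i2^j\xi\cdot(z'-\Lambda(u,v))}\,(\gamma_\iota\zeta)(\xi)\,F(\Lambda(u,v))\,\mathcal J(u,v)\dd\xi\dd u\dd v .
\]
On the support of the integrand, $|\xi\cdot\partial_u\Lambda|$ is bounded below. Integrate by parts $r$ times in $u$. This produces a factor $2^{-jr}$, and derivatives of $(F\circ\Lambda)\mathcal J$ which are $O(\|f\|_r)$ uniformly in $n$.

The new amplitudes are smooth and compactly supported in $\xi$, with uniform bounds. So their integrals in $\xi$ are $O((1+2^j|z'-\Lambda|)^{-d-1})$. Returning to the variable $y=\Lambda(u,v)$, integrating, and summing over $z'$ gives \eqref{onestep}.

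For general $r$, write $f=\sum_i\Delta_if$. Apply the integer case with an exponent larger than $r$ to the terms $i\leq j$, and with exponent $0$ to the others.

Since $A_j[U^nf]=A_jU^n(f-\int U^nf\dd y)$, the bound \eqref{onestep} also holds for $A_j[U^nf]$. On the other hand, $A_j[U^nf](z)=\int[A_j(z,\cdot)]\,U^nf\dd y$. With $\alpha=\min(1,r)$, the estimate \eqref{decay} gives
\[
\|A_j[U^nf]\|_\infty\leq C2^{j(d+1)}\theta^{\alpha n/2}\|f\|_r .
\]
Use the first bound for $n\leq C'j$ and the second for $n>C'j$, with $C'$ large.
\end{proof}

\subsubsection{The splitting}

Let $f\in C^r$. By \eqref{decay}, the series
\[
u_+=-\sum_{n\geq0}[U^nf],\qquad u_-=\sum_{n\geq1}[U^{-n}f]
\]
converge in the dual of $C^1$. Testing against functions of integral zero shows that $(U-1)u_\pm=f+\mathrm{const}$. Their difference is
\[
\Pi f=u_--u_+=\sum_{n\in\Z}[U^nf].
\]
This operator is familiar from the microlocal study of Anosov flows \cite{Gui}.

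Put $A=\sum_jA_j$ and
\[
g=\sum_j\bigl(A_ju_++A_j'u_-\bigr)=u_--A\Pi f .
\]
By Lemma \ref{cone}, $\|g\|_{r'}\leq C\|f\|_r$ for $r'<r$. Therefore
\[
h:=[f-(U-1)g]=[(U-1)A\Pi f]
\]
also satisfies $\|h\|_{r'}\leq C\|f\|_r$. Define
\[
\kappa_j(z,\cdot)=(U^*-1)[\Delta_j(z,\cdot)],\qquad \chi_j(z,\cdot)=\rho^{-1}\Bigl[\sum_{i\geq0}A_i^*\kappa_j(z,\cdot)\Bigr].
\]
Then $\chi_j(z,\cdot)$ has $\nu$-mean zero, and
\[
\Delta_jh(z)=\langle\Pi f,A^*\kappa_j(z,\cdot)\rangle=\sum_{n\in\Z}\int\chi_j(z,\cdot)\,U^nf\dd\nu=\D(\chi_j(z,\cdot),f).
\]
This proves (S2), with $h_j=\Delta_jh$.

It remains to check (S1). The functions $\kappa_j$ satisfy the bounds \eqref{LP}. The operators $A_i^*$ have kernels with $\sup_y\int|A_i^*(y,y')|\dd y'\leq C$, and for each integer $l\geq0$,
\[
\|A_i^*\psi\|_l\leq C_l2^{-i}\|\psi\|_{l+1}.
\]
This inequality shows that $\chi_j$ is smooth and that $\|\chi_j\|_3\leq C2^{j(d+4)}$. It also shows that the terms with $i>(d+1)j$ add up to $O(1)$ in the supremum norm. Each of the other $(d+1)j+1$ terms is bounded by $C2^{jd}$, and its $L^1$ norm in $z$ is bounded uniformly in $y$. Subtracting the mean in $y$ and dividing by $\rho$ preserves these bounds. So (S1) holds with $K=d+4$.

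Finally, the series defining $\chi_j$ converges at a known geometric rate. Its terms are computable when $T$ and $\rho$ are. This completes the proof of Theorem \ref{splitthm}, and with it the proofs of Theorems A and B. \qed

\end{document}
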